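\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\an}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}

\begin{document}

\title{The random Schr\"odinger equation: homogenization for all times in non-Gaussian time-dependent potentials}
\author{Claude}
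\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with a time-dependent random potential of size $\eps$ and initial data of wave number $\kappa\ll1$. For a class of Gaussian Markov potentials, Gu and Ryzhik showed that the low frequencies homogenize at each fixed time on the scale $\eps^{-2}$. We prove homogenization uniformly over all times, without the Gaussian or the Markov property. For smooth, rapidly mixing potentials the optimal error is $\kappa^{d/2}+\eps$, while for Gaussian potentials it is $\kappa^{d/2}+\eps^2$. In the mixing case we also show that the fluctuations are Gaussian, at both low and high frequencies, and that they overtake the homogenized wave at a time of order $\eps^{-2}\log(1/\kappa)$, with an explicit constant.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{eq:main}
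i\partial_t\phi+\frac12\Delta\phi-\eps V(t,x)\phi=0,\qquad \phi(0,x)=\phi_0(\kappa x),\qquad x\in\R^d,
\end{equation}
where $d\ge1$, $\phi_0$ is a Schwartz function and $\eps,\kappa\in(0,1]$. The potential is real, centered and stationary: $V(t,x)=V(0,0)\circ\tau_{t,x}$ for a measurable group of measure preserving maps, acting continuously on $L^2(\Omega)$. The $\sigma$-algebra of $\Omega$ is generated by $V$. We write $\|\cdot\|_q$ and $\|\cdot\|_{(q)}$ for the norms of $L^q(\R^d)$ and $L^q(\Omega)$, and set
\[
\hat f(p)=\int e^{-ip\cdot x}f(x)dx,\qquad R(t,x)=\E\{V(0,0)V(t,x)\},\qquad \tilde R(t,p)=\int e^{-ip\cdot x}R(t,x)dx.
\]

\subsubsection*{The compensated wave function}

As in \cite{BKR,GR}, we remove the free phase and look at the wave numbers of order $\kappa$:
\[
\psi_\eps(t,\xi)=\kappa^d\hat\phi\Big(\frac t{\eps^2},\kappa\xi\Big)e^{i\kappa^2|\xi|^2t/(2\eps^2)},\qquad \psi_\eps(0,\xi)=\hat\phi_0(\xi).
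\]
With $\omega(p,k)=(|k|^2-|k-p|^2)/2$, the effective coefficients are
\begin{equation}\label{eq:D}
D(p,k)=\frac2{(2\pi)^d}\int_0^\infty\tilde R(s,p)e^{is\omega(p,k)}ds,\qquad D(k)=\int D(p,k)dp.
\end{equation}
If $\tilde R(s,\cdot)$ is only a measure, $D(k)$ is defined by integrating in $p$ first. The homogenized wave is
\[
\bar\psi(t,\xi)=\hat\phi_0(\xi)e^{-D(0)t/2}.
\]

\subsubsection*{The earlier results}

Gu and Ryzhik \cite{GR} consider Gaussian potentials with
\begin{equation}\label{eq:OU}
\tilde R(t,p)=e^{-\g(p)|t|}\hat R(p),\qquad \hat R\in L^1,\qquad \hat R/\g\in L^1\cap L^\infty.
\end{equation}
Their main theorem states that $\psi_\eps(t,\xi)\to\bar\psi(t,\xi)$ in probability for fixed $t$ and $\xi$, if $\kappa=\eps^\alpha$ with $\alpha>0$. They also find Gaussian limits for the high frequencies and for the fluctuation of $\psi_\eps$. The case $\kappa=1$ is due to Bal, Komorowski and Ryzhik \cite{BKR}. Later work treats slowly decorrelating Gaussian potentials \cite{GR2}, static Gaussian potentials \cite{CKR} (see also \cite{ZB}), and Gaussian potentials that are white in time, for which Gu and Komorowski \cite{GK} prove convergence as a process. These proofs pass to the limit in Gaussian diagrams, at bounded macroscopic times.

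For non-Gaussian potentials, kinetic limits of the Wigner transform are known under a Markov assumption \cite{BPR} or a finite range of dependence in time \cite{PV}. They concern averages of the energy density, and give no information on the wave at a given frequency. A contribution to \cite{Waves} announces Gaussian speckle for mixing potentials, in a scaling that includes a white noise limit. In \eqref{eq:main} the correlation time stays comparable to the time of dispersion.

\subsection*{Homogenization for all times}

For $B\subset\R^{1+d}$, let $\F(B)$ be the completed $\sigma$-algebra generated by $V$ on $B$ (and by its $x$-derivatives on $B$, under (M) below). Let $\F_s=\F(\{t\le s\})$ and $\E_s=\E\{\cdot|\F_s\}$. We consider three classes of potentials.

\begin{itemize}
\item[(B)] \emph{Bounded potentials.} $V$ is bounded, the tail $\bigcap_r\F(\{|t|+|x|\ge r\})$ is trivial, and
$\int_0^\infty\|\E_0V(t,0)\|_{(2)}dt<\infty$.
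\item[(G)] \emph{Gaussian potentials.} $V$ is Gaussian, $\tilde R(0,\cdot)\in L^1$, and $\rho(t)=\int|\tilde R(t,p)|dp$ is integrable.
\item[(M)] \emph{Smooth mixing potentials.} $V$ is smooth in $x$, and each $\partial_x^\beta V(0,0)$ has all moments. There is $b\ge0$ such that, for all $n$, all bounded $B$ and all $B'$ with $\operatorname{dist}(B,B')\ge r\ge1$,
\[
\mathfrak m(B,B'):=\sup_{A\in\F(B),\,A'\in\F(B')}|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|\le C_n(1+\operatorname{diam}B)^br^{-n}.
\]
\end{itemize}
Condition (B) asks for no regularity and no rate of decorrelation in space. Condition (G) contains \eqref{eq:OU}. Condition (M) allows unbounded fields, such as Poisson shot noise. Under (B) and (G), $\psi_\eps(t,\xi)$ is the sum of its Duhamel series, as in \cite{GR}. Under (M), the solution stays in the Schwartz class, see the Appendix. In all three cases $D$ is continuous and $\re D\ge0$. One has $\re D>0$ everywhere for a nonzero field \eqref{eq:OU}, and also under (M) if $\iint R\ne0$.

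\begin{theorem}\label{thm:homo}
Assume (B), (G) or (M), and let $\re D(0)>0$. Then, for every $\xi\in\R^d$,
\[
\sup_{t\ge0}\E|\psi_\eps(t,\xi)-\bar\psi(t,\xi)|^2\to0\qquad\hbox{as }(\eps,\kappa)\to(0,0).
\]
\end{theorem}
This contains \cite[Theorem 1.1]{GR}, and no relation between $\eps$ and $\kappa$ is needed. The uniformity in $t$ means that the mass which leaves the wave numbers $O(\kappa)$ never builds up there again.

\subsection*{The rate of convergence}

Set
\[
\mathrm{err}(t,\xi)=\big\|\psi_\eps(t,\xi)-\hat\phi_0(\xi)e^{-D(\kappa\xi)t/2}\big\|_{(2)}.
\]
Throughout, $\K\subset\R^d$ is a compact set on which $\re D>0$. The coefficient $D_3$ below, defined in \eqref{eq:D3}, is an integral of the three-point function of $V$.

\begin{theorem}\label{thm:rate}
(i) Under (M), there is $C$, depending only on $\K$ and the law of $V$, such that
\[
\sup_{t\ge0}\mathrm{err}(t,\xi)\le C\big(\kappa^{d/2}\|\phi_0\|_2+\eps\|\hat\phi_0\|_\infty\big)\qquad\hbox{for all }\eps,\kappa\in(0,1],\ \kappa\xi\in\K.
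\]
(ii) Under (M), suppose that $\re D(0)>0$, $D_3(0)\neq0$ and $\hat\phi_0(\xi)\ne0$. Then for each $t>0$ there is $c>0$ such that $\mathrm{err}(t,\xi)\ge c(\kappa^{d/2}+\eps)$ for small $\eps,\kappa$.

\noindent(iii) Under (G), suppose that $\re D(0)>0$, that $\int t^2\rho(t)dt<\infty$, and that
$J(p)=\tilde R(0,p)+\int_0^\infty|\tilde R(t,p)|dt$ is bounded. Then, for fixed $\xi$ and small $\kappa$,
\[
\sup_{t\ge0}\mathrm{err}(t,\xi)\le C(\kappa^{d/2}+\eps^2).
\]
\end{theorem}
Remark~\ref{rem:ex} gives a potential with $D_3(0)\ne0$ and shows that (iii) is sharp as well. Thus the limit depends only on the covariance of $V$, but the rate does not.

\subsection*{The fluctuations and the high frequencies}

Assume (M). The kernel $\sigma(k,k')=\re D(k-k',k)$ is symmetric and nonnegative, being a value of the space-time power spectrum. Let $\widehat W^\kappa$ solve the kinetic equation
\[
\partial_t\widehat W^\kappa=\LL\widehat W^\kappa,\quad \widehat W^\kappa(0,k)=\kappa^{-d}|\hat\phi_0(k/\kappa)|^2,\qquad \LL h(k)=\int\sigma(k,k')(h(k')-h(k))dk'.
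\]
Its scattering part is
\begin{equation}\label{eq:Ws}
\widehat W_s^\kappa(t,k)=\int_0^te^{-(t-u)\re D(k)}\int\sigma(k,k')\widehat W^\kappa(u,k')dk'du.
\end{equation}
We also set
\[
\mathcal W(t,\xi)=-D(0,0)e^{-D(\kappa\xi)t}\int_0^t\int e^{-iu\kappa^2|p|^2/\eps^2}\hat\phi_0(\xi-p)\hat\phi_0(\xi+p)dpdu,
\]
and normalize the fluctuation as $\U_\eps=\kappa^{-d/2}(\psi_\eps-\E\psi_\eps)$.

\begin{theorem}\label{thm:clt}
Assume (M) and let $\alpha>0$. There are $c,C>0$ such that the following holds for small $\eps$, uniformly in $\eps^\alpha\le\kappa\le1$, $\kappa\xi\in\K$, $0\le t\le\eps^{-c}$ and complex $z$ with $|z|\le\eps^{-c}$:
\begin{gather}
\Big|\E e^{i\re(\bar z\,\U_\eps(t,\xi))}-\exp\Big(-\frac{|z|^2}4\widehat W_s^\kappa(t,\kappa\xi)-\frac14\re\big(\bar z^2\mathcal W(t,\xi)\big)\Big)\Big|\le C\eps^{1/6},\label{eq:clt}\\
\big|\E\psi_\eps(t,\xi)-\hat\phi_0(\xi)e^{-D(\kappa\xi)t/2}\big|\le C\eps^{1/2}\big(\kappa^{d/2}+|\hat\phi_0(\xi)e^{-D(\kappa\xi)t/2}|\big).\label{eq:mean}
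\end{gather}
\end{theorem}
The exponential in \eqref{eq:clt} is the expression for the characteristic function of a complex Gaussian $Z$ with $\E|Z|^2=\widehat W^\kappa_s$ and $\E Z^2=\mathcal W$. Taking $\xi$ fixed, or $\kappa\xi\ne0$ fixed, or $\kappa=1$, one obtains for non-Gaussian media the limits of \cite[Theorem 1.3]{GR}, \cite[Theorem 1.2]{GR} and \cite{BKR}, respectively.

\subsection*{The lifetime of the homogenized wave}

Since $\bar\psi$ decays exponentially, one may ask how long it remains the leading part of $\psi_\eps$. Let $\widehat W_s^0(t)=\lim_{\kappa\to0}\widehat W^\kappa_s(t,0)$ and
\[
t_*=\frac{d}{\re D(0)}\log\frac1\kappa.
\]

\begin{theorem}\label{thm:life}
Assume (M), $\re D(0)>0$, $\hat\phi_0(\xi)\ne0$, and $\kappa=\eps^\alpha$ with $\alpha>0$. There is $c>0$ such that, if $t=t_\eps\to\infty$ and $t\le\eps^{-c}$, then
\[
\psi_\eps(t,\xi)=(1+o(1))\bar\psi(t,\xi)+\big(\kappa^d\widehat W_s^0(t)\big)^{1/2}Z_\eps,
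\]
where $Z_\eps$ converges in law to a standard circular complex Gaussian. In particular, in probability,
\[
\frac{\psi_\eps}{\bar\psi}\to1\ \hbox{ if }\ t-t_*\to-\infty,\qquad \Big|\frac{\psi_\eps}{\bar\psi}\Big|\to\infty\ \hbox{ if }\ t-t_*-\frac{d\log t_*}{\re D(0)}\to+\infty.
\]
\end{theorem}
We do not claim that the exponent $1/6$ in \eqref{eq:clt} is optimal. The last two theorems need (M), which not every field \eqref{eq:OU} satisfies, and we do not study the Wigner transform of $\U_\eps$ considered in \cite[Theorem 1.4]{GR}.

The difficulty in the proofs is that $\psi_\eps(t,\xi)$ pairs the solution with a plane wave, so conservation of mass does not control it directly. Lemmas~\ref{lem:crude} and~\ref{lem:kernel} combine unitarity with stationarity to bound such pairings independently of the elapsed time. After that, only finitely many Duhamel iterations are needed. Several other ingredients are borrowed. The use of Duhamel's formula over a short lag to gain independence follows \cite{PV}. The reformulation on $L^2(\Omega)$ is a time-dependent form of the fibration in \cite{DS}, and the martingale approximation is Gordin's \cite{Go}. For Gaussian fields we use the Fock space picture, as in \cite{Br,DS}, with the pull-through formula of quantum field theory. The reduction of a Gaussian limit to the self-averaging of a quadratic variation appears in \cite{GK}; here the self-averaging comes from a Strichartz estimate.

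Section~\ref{sec:dec} collects the decoupling estimates. Section~\ref{sec:homo} treats the classes (B) and (G), and Section~\ref{sec:rate} gives the error bound under (M). Theorems~\ref{thm:clt}, \ref{thm:life} and~\ref{thm:rate}(ii) are proved in Section~\ref{sec:fluct}.

\section{The Duhamel formula and the decoupling estimates}\label{sec:dec}

In this section, $V$ is smooth in $x$ and its derivatives have all moments. Let $U(t)$ be the propagator of \eqref{eq:main} and $S(t)=e^{it\Delta/2}$. For a Schwartz function $f$, put $\Phi(t)=S(-t)U(t)f$ for $t\ge0$, and $\Phi(t)=f$ for $t\le0$. Then
\begin{equation}\label{eq:Phi}
\Phi'(t)=-i\eps V_t\Phi(t)\quad(t>0),\qquad V_t=S(-t)V(t,\cdot)S(t).
\end{equation}
We write $e_k(x)=e^{ik\cdot x}$, $\la g,h\ra=\int\bar gh$, and
\[
a(t)=\la e_k,\Phi(t)\ra=\hat\Phi(t,k).
\]
The link with the theorems is that
\begin{equation}\label{eq:link}
\psi_\eps(t,\xi)=a(t/\eps^2)\quad\hbox{if } f(x)=\kappa^d\phi_0(\kappa x),\ k=\kappa\xi.
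\end{equation}
For this choice, $\|\hat f\|_\infty=\|\hat\phi_0\|_\infty$ and $\|f\|_2=\kappa^{d/2}\|\phi_0\|_2$.

\subsubsection*{Two bounds from unitarity}

Let $\tau_y=\tau_{0,y}$ and $f_y=f(\cdot-y)$. A random variable $w$ is identified with the field $w(x)=w\circ\tau_x$. A random unitary operator $\mathsf U$ is called \emph{$s$-admissible} if it is $\F_s$-measurable and, for each Schwartz $f$, the Schwartz seminorms of $\mathsf Uf$ have all moments and
\begin{equation}\label{eq:cov}
(\mathsf Uf)(x)\circ\tau_y=(\mathsf Uf_y)(x+y).
\end{equation}
By Lemma~\ref{lem:wp}, $S(r')U(r)$ is $s$-admissible if $0\le r\le\max(s,0)$.

\begin{lemma}\label{lem:crude}
If $\mathsf U$ is admissible, $w\in L^2(\Omega)$ and $k\in\R^d$, then $\|\la we_k,\mathsf Uf\ra\|_{(2)}\le\|\hat f\|_\infty\|w\|_{(2)}$.
\end{lemma}
{\bf Proof.} By density we may take $w$ bounded. By \eqref{eq:cov}, $\E|\la we_k,\mathsf Uf_y\ra|^2$ does not depend on $y$. Let $g=we_k1_{|x|\le r+\sqrt r}$. Replacing $we_k$ by $g$ changes $\la we_k,\mathsf Uf_y\ra$ by $o(1)$ in $L^2(\Omega)$ as $r\to\infty$, uniformly in $|y|\le r$. Plancherel's identity gives
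\[
\int|\la g,\mathsf Uf_y\ra|^2dy=\int|\la\mathsf U^*g,f_y\ra|^2dy\le\|\hat f\|_\infty^2\|g\|_2^2.
\]
Take expectations, divide by the volume of $\{|y|\le r\}$, and let $r\to\infty$.~$\Box$

\begin{lemma}\label{lem:kernel}
Let $G=\mathsf Uf$ and $G'=\mathsf U'f$ with $\mathsf U,\mathsf U'$ $s$-admissible. The $\F_s$-measurable field
\[
\Gamma(z)=\int\big(G(x)\overline{G'(x+z)}\big)\circ\tau_{-x}\,dx
\]
satisfies $|\E\Gamma(z)|\le\|f\|_2^2$ and $\E\int|\Gamma|^2\le\|\hat f\|_\infty^2\|f\|_2^2$. If $w,w'$ have all moments, then
\begin{equation}\label{eq:Y}
\E\big\{\la we_k,G\ra\overline{\la w'e_k,G'\ra}\big\}=\E\{\bar wY\},\qquad Y=\int\Gamma(z)w'(z)e^{ik\cdot z}dz,
\end{equation}
and $\|Y\|_{(2)}\le\|\hat f\|_\infty^2\|w'\|_{(2)}$.
\end{lemma}
{\bf Proof.} All integrals converge absolutely. The first bound is the Cauchy--Schwarz inequality. Write $|\Gamma(z)|^2$ as a double integral in $x,x'$, compose the integrand with $\tau_x$ under the expectation, and put $y=x-x'$. By \eqref{eq:cov} and unitarity,
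\[
\E\int|\Gamma(z)|^2dz=\int\E\{\la\mathsf Uf_y,\mathsf Uf\ra\la\mathsf U'f,\mathsf U'f_y\ra\}dy=\int|\la f_y,f\ra|^2dy\le\|\hat f\|_\infty^2\|f\|_2^2.
\]
For \eqref{eq:Y}, write the left side as an integral over the points $x$ and $x+z$, and compose with $\tau_{-x}$. The bound on $Y$ follows by duality in $w$ from Lemma~\ref{lem:crude}.~$\Box$

\subsubsection*{Products of the potential}

For the rest of the section assume (M). Davydov's inequality \cite{Da} states that, for $X$ and $X'$ measurable with respect to $\F(B)$ and $\F(B')$, and $1/q+1/q'<1$,
\begin{equation}\label{eq:dav}
|\E XX'-\E X\E X'|\le C\mathfrak m(B,B')^{1-1/q-1/q'}\|X\|_{(q)}\|X'\|_{(q')}.
\end{equation}
By duality, $\|\E\{X|\F(B')\}-\E X\|_{(q)}\le C\mathfrak m(B,B')^{1/(2q)}\|X\|_{(2q)}$. It follows that $\tilde R(t,\cdot)$ is a Schwartz function whose seminorms decay rapidly in $t$. Hence $D(p,k)$ is smooth, it decays rapidly in $p$ together with $\nabla_kD(p,k)$ uniformly in $k$, and the same holds for $\nabla_pD(p,k)$ locally uniformly in $k$. In particular, $D(k)$ is Lipschitz.

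We fix an integer $N\ge1$, then a small $\gamma>0$, and set
\[
\ell=\eps^{-\gamma},\qquad \nu=\|f\|_2+\eps^N\|\hat f\|_\infty.
\]
The notation $X\les X'$ means $X\le C\ell^nX'$, \emph{where $n$ does not depend on $\gamma$}. Only finitely many such exponents $n$ will matter, and $\gamma$ is chosen so small that $\ell^n\le\eps^{-1/100}$ for all of them. We write $O(\eps^\infty)$ for a quantity that is $O(\eps^m)$ for every $m$, and we take $\eps$ small. Here and in Section~\ref{sec:rate}, the constants do not depend on $f$, on $k\in\K$, or on the times.

Let $n\le N+3$ and $t_1,\dots,t_n\in[s,s+(N+3)\ell]$. Define a stationary field $w$ by
\begin{equation}\label{eq:word}
we_k=S(s)V_{t_n}\cdots V_{t_1}e_k=S(s-t_n)V(t_n)S(t_n-t_{n-1})\cdots V(t_1)S(t_1)e_k.
\end{equation}
To estimate it, note that $S(r)(ve_k)=e_k\,K_r*(1-\Delta)^mv$, where $\hat K_r(p)=e^{-ir|k+p|^2/2}(1+|p|^2)^{-m}$. If $2m>j+d$, integration by parts gives
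\begin{equation}\label{eq:K}
|K_r(x)|\le C\Big(1+\frac{|x|}{1+|r|}\Big)^{-j}.
\end{equation}
Thus $w(0)$ is an integral of $n$ such kernels against a polynomial in the derivatives of $V(t_1),\dots,V(t_n)$, and $\|w\|_{(q)}\le C\ell^{dn}$. Restricting each kernel to $|x|\le\ell^2$ gives a field $w^\circ$ with
\begin{equation}\label{eq:loc}
\|w^\circ\|_{(q)}\le C\ell^{dn},\qquad\|w-w^\circ\|_{(q)}\le C\ell^{dn+d-j},
\end{equation}
such that $w^\circ(0)$ depends only on the potential at the times $t_i$ and the points $|x|\le n\ell^2$. Here $j>d$ is arbitrary.

By stationarity, $\E\{V_{t_n}\cdots V_{t_1}e_k\}=\bar\mu_ne_k$, where the number $\mu_n$ depends only on $k$ and the differences of the times. We have $|\mu_n|\les1$, $\mu_1=0$ and
\begin{equation}\label{eq:mu2}
\mu_2=\int\tilde R(t_1-t_2,p)e^{i(t_1-t_2)\omega(p,k)}\frac{dp}{(2\pi)^d}.
\end{equation}
If $t_1\ge t_2\ge t_3$, one of $t_1,t_3$ is at distance at least $(t_1-t_3)/2$ from the other two times. By \eqref{eq:dav} and \eqref{eq:K}, $\mu_3$ therefore decays rapidly in $t_1-t_3$, and
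\begin{equation}\label{eq:D3}
D_3(k)=-2i\int_{t_3\le t_2\le t_1=0}\mu_3\,dt_2dt_3
\end{equation}
is a continuous function of $k$. The centered products are
\[
\zeta[t_1,\dots,t_n;F]=\la e_k,V_{t_1}\cdots V_{t_n}F\ra-\mu_n\hat F(k)=\la(w-\E w)e_k,S(s)F\ra.
\]

\begin{lemma}\label{lem:dec}
Let $t_1,\dots,t_n,t,t'\in[s+\ell,s+(N+3)\ell]$ and $r,r'\le s$. Then $\zeta=\zeta[t_1,\dots,t_n;\Phi(r)]$ satisfies
\begin{equation}\label{eq:dec1}
\|\E_s\zeta\|_{(2)}=O(\eps^\infty)\nu,\qquad\|\zeta\|_{(2)}\les\nu.
\end{equation}
If $F=\Phi(r)$ or $F=\Phi(r)-\Phi(r')$, then
\begin{equation}\label{eq:dec2}
\E\big\{\zeta[t;F]\overline{\zeta[t';F]}\big\}=\int\tilde R(t-t',p)e^{i(t-t')\omega(p,k)}\E|\hat F(k-p)|^2\frac{dp}{(2\pi)^d}+O(\eps^\infty)\nu^2.
\end{equation}
\end{lemma}
{\bf Proof.} Recall that $\|\hat f\|_\infty\le\eps^{-N}\nu$. By \eqref{eq:loc} and Lemma~\ref{lem:crude}, we may replace $w-\E w$ by $w^\circ-\E w^\circ$, at the cost of $\nu$ times an arbitrary power of $\eps$. So let $w,w'$ be centered, with moments $\les1$, and measurable with respect to $\F(B)$, where
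\[
B=[s+\ell,s+(N+3)\ell]\times\{|x|\le(N+3)\ell^2\}.
\]
Put $G=S(s)\Phi(r)$ and $G'=S(s)\Phi(r')$. We have $\E_s\la we_k,G\ra=\la(\E_sw)e_k,G\ra$ and $\|\E_sw\|_{(2)}=O(\eps^\infty)$. Lemma~\ref{lem:crude} gives the first claim.

Next, split $Y=Y_1+Y_2$ in \eqref{eq:Y} according to whether $|z|\le\ell^3$ or $|z|>\ell^3$. By Lemma~\ref{lem:kernel},
\[
\|Y_1\|_{(3/2)}\le\|w'\|_{(6)}\int_{|z|\le\ell^3}\|\Gamma(z)\|_{(2)}dz\les\eps^{-N}\nu^2,\qquad \|Y_2\|_{(3/2)}\le\|Y\|_{(2)}+\|Y_1\|_{(3/2)}\les\eps^{-2N}\nu^2.
\]
The variable $Y_2$ depends only on the potential at distance at least $\ell$ from $B$. Hence $\E\{\bar wY_2\}=O(\eps^\infty)\nu^2$ by \eqref{eq:dav}. In $\E\{\bar wY_1\}$ we use \eqref{eq:dav} to separate $\bar w(0)w'(z)$ from the $\F_s$-measurable variable $\Gamma(z)$, with the same total error. The function $c(z)=\E\{\bar w(0)w'(z)\}$ satisfies $|c|\les1$ and $\int_{|z|>\ell^3}|c|=O(\eps^\infty)$. Therefore
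\[
\E\big\{\la we_k,G\ra\overline{\la w'e_k,G'\ra}\big\}=\int c(z)e^{ik\cdot z}\E\Gamma(z)dz+O(\eps^\infty)\nu^2.
\]
The integral is $\les\|f\|_2^2$, which proves \eqref{eq:dec1}. It is also the value that the left side would have if $(w,w')$ were independent of $(G,G')$. For $n=1$, writing that value in Fourier variables and using sesquilinearity gives \eqref{eq:dec2}.~$\Box$

We will also use a simple orthogonality bound. If $\eta(s)$ is $\F_s$-measurable and $c(s)$ is deterministic, then separating the pairs of times with $|s-s'|\le2\ell$ gives
\begin{equation}\label{eq:orth}
\Big\|\int c\eta\,ds\Big\|_{(2)}^2\le4\ell\int|c|^2\|\eta\|_{(2)}^2ds+2\Big(\int|c|ds\Big)^2\sup_s\|\eta(s)\|_{(2)}\sup_s\|\E_{s-2\ell}\eta(s)\|_{(2)}.
\end{equation}

\section{Homogenization in bounded and Gaussian potentials}\label{sec:homo}

Here $f$ and $k$ are as in \eqref{eq:link}. Let $\EE$ and $P$ be the commuting self-adjoint operators on $L^2(\Omega)$ defined by $e^{i(t\EE+x\cdot P)}w=w\circ\tau_{t,x}$. Write $V=V(0,0)$ and
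\[
H_0=\EE+\omega(P,k),\qquad H=H_0-\eps V,\qquad T_tw=\hat f(k-P)e^{itH}w.
\]
Note that $H_01=0$. The $n$-th term in the Dyson expansion of $T_t1$ is
\[
(-i\eps)^n\int_{0\le s_n\le\dots\le s_1\le t}\hat f(k-P)e^{is_n\omega(P,k)}V(s_n,0)e^{i(s_{n-1}-s_n)\omega(P,k)}\cdots V(s_1,0)1\,ds.
\]
By the spectral representation of $V$, this is the $n$-th term of the Duhamel series for $a(t)$. Thus
\begin{equation}\label{eq:fiber}
a(t)=T_t1,\qquad \|T_tw\|_{(2)}\le\|\hat\phi_0\|_\infty\|w\|_{(2)}.
\end{equation}

\subsection*{Bounded potentials}

Assume (B). If, in addition, the $x$-derivatives of $V$ are bounded, then
\begin{equation}\label{eq:phys}
T_tw=e^{it|k|^2/2}\int(w\circ\tau_{t,x})\,e^{-ik\cdot x}(U(t)f)(x)dx.
\end{equation}
For $\eps=0$ this is the spectral theorem. In general, both sides are bounded operators that solve
\[
T_tw=T_0e^{itH_0}w-i\eps\int_0^tT_s(Ve^{i(t-s)H_0}w)ds,
\]
so they agree. A general bounded $V$ is the limit of its mollifications in $x$. These are adapted to $(\F_t)$, obey the same bound, and their operators $e^{itH}$ converge strongly. We will use \eqref{eq:phys} only to derive statements that are independent of the mollification, so these hold for $V$ too.

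\begin{lemma}\label{lem:small}
If $w\in L^2(\Omega)$ and $\E w=0$, then $\sup_{t\ge0}\|T_tw\|_{(2)}\to0$ as $(\eps,\kappa)\to(0,0)$.
\end{lemma}
{\bf Proof.} Fix $r>0$, and set
\[
\G_{r,L}=\F(\{t\le-r\}\cup\{|x|\ge L\}),\qquad\G_r=\bigcap_L\G_{r,L}.
\]
We have $T_t=T_{t-r'}e^{ir'H}$ with $r'=\min(r,t)$. Replacing $e^{ir'H}$ by $e^{ir'H_0}$ costs $O(\eps r)$. Use \eqref{eq:phys} and compose with $\tau_{-t,0}$. This gives
\[
\|T_tw\|_{(2)}\le\|\la ve_k,\mathsf Uf\ra\|_{(2)}+o(1),\qquad v=\overline{e^{ir\omega(P,0)}w},
\]
uniformly in $t$. Here $\mathsf U$ is the time shift of $U(t-r)$ if $t\ge r$, and is $S(t-r)$ otherwise, so it is $(-r)$-admissible. We have also replaced $\omega(P,k)$ by $\omega(P,0)$, using $k\to0$ and Lemma~\ref{lem:crude}.

Approximate $v$ in $L^2(\Omega)$ by a bounded $v^\circ$ that is $\F(\{|x|\le L_0\})$-measurable for some $L_0$. Apply \eqref{eq:Y} with $w=w'=v^\circ$, and split $Y=Y_1+Y_2$ at $|z|=L+L_0$. By Lemma~\ref{lem:kernel}, the near part satisfies
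\[
\|Y_1\|_{(2)}\le C(L+L_0)^{d/2}\|v^\circ\|_{(\infty)}\kappa^{d/2}\to0.
\]
The far part is $\G_{r,L}$-measurable, and $\|Y_2\|_{(2)}\le C\|v^\circ\|_{(2)}+o(1)$. Hence, uniformly in $\mathsf U$,
\[
\|\la v^\circ e_k,\mathsf Uf\ra\|_{(2)}^2\le C\|v^\circ\|_{(2)}\|\E\{v^\circ|\G_{r,L}\}\|_{(2)}+o(1).
\]
Let $\eps,\kappa\to0$, then $L\to\infty$, then $v^\circ\to v$. Since $\G_r$ is invariant under spatial shifts, conditioning on it commutes with $P$. We obtain
\[
\limsup_{\eps,\kappa\to0}\,\sup_t\|T_tw\|_{(2)}^2\le C\|w\|_{(2)}\|\E\{w|\G_r\}\|_{(2)}.
\]
The right side vanishes as $r\to\infty$, because $\bigcap_r\G_r$ is contained in the tail.~$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:homo} under (B).} Define
\[
w_1=\int_0^\infty\E_0e^{isH_0}V\,ds,\qquad n_s=\int_0^se^{iuH_0}V\,du+e^{isH_0}w_1\quad(s\ge0).
\]
The first integral converges, since $\E_0e^{isH_0}V=e^{is\omega(P,k)}\E_0V(s,0)$. The variable $n_s$ is $\F_s$-measurable, and $\E_0n_s=w_1$ by the tower property. Also $\E\{Vw_1\}=D(k)/2$. For $w=1-i\eps w_1$, the Dyson expansion gives, in $L^2(\Omega)$,
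\[
e^{iH}w=w-i\eps m-\eps^2v+O(\eps^3),\qquad m=n_1-w_1,\qquad v=\int_0^1e^{i(1-s)H_0}(Vn_s)ds.
\]
Here $\E_0m=0$ and $\E v=D(k)/2$. Thus $b_j=T_jw$ satisfies
\[
b_{j+1}=\Big(1-\frac{\eps^2}2D(k)\Big)b_j-i\eps T_jm-\eps^2T_j(v-\E v)+O(\eps^3).
\]
By \eqref{eq:phys}, $T_jm$ is $\F_{j+1}$-measurable and $\E_jT_jm=T_j\E_0m=0$. These terms are therefore orthogonal. As $|1-\eps^2D(k)/2|\le1-c\eps^2$ for small $\eps$ and $k$, we get
\[
\sup_j\Big\|b_j-\Big(1-\frac{\eps^2}2D(k)\Big)^jb_0\Big\|_{(2)}\le C\sup_j\big(\|T_jm\|_{(2)}+\|T_j(v-\E v)\|_{(2)}\big)+C\eps.
\]
The variables $m,v$ do not depend on $\eps$ and are continuous in $k$ in $L^2(\Omega)$. By Lemma~\ref{lem:small} and \eqref{eq:fiber}, the right side tends to zero. Finally, $a(t)=b_{\lfloor t\rfloor}+O(\eps)$, $b_0=\hat\phi_0(\xi)+O(\eps)$, and $(1-\eps^2D(k)/2)^{\lfloor t\rfloor}-e^{-\eps^2D(0)t/2}\to0$ uniformly in $t$.~$\Box$

\subsection*{Gaussian potentials}

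Assume (G). Write $R(t,x)=\int e^{i(\eta t+p\cdot x)}\mu(dz)$ with $z=(\eta,p)$, so that integrating $e^{i\eta t}\mu(dz)$ over $\eta$ gives $\tilde R(t,p)dp/(2\pi)^d$. The chaos decomposition identifies $L^2(\Omega)$ with the symmetric Fock space over $L^2(\mu)$. In terms of the pointwise annihilation operators $\an_z$,
\begin{equation}\label{eq:ccr}
V=\an+\an^*,\quad \an=\int\an_z\mu(dz),\quad [\an_z,\an^*]=1,\quad \an_zF(\EE,P)=F(\EE+\eta,P+p)\an_z.
\end{equation}
Let $H^q$ and $H_0^q$ be $H$ and $H_0$ with $P$ replaced by $P+q$. The operators $\an,\an^*$ have norm $O(\sqrt{n+1})$ on the $n$-th chaos. So the Dyson series for $e^{itH^q}$ converges on the vectors whose chaos components decay faster than any exponential, and it preserves this space and the norm. All computations below take place in this space.

Put $u(t)=e^{itH}1$. For $\delta>0$, and $J$ as in Theorem~\ref{thm:rate}, let
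\[
\chi_q=1_{|P+q|\le\delta},\qquad\beta=\sup_q\int_{|p+q|\le\delta}J(p)dp,\qquad m(s)=\min\{1,\eps s\sqrt{\beta+\eps^2}\},\qquad\Theta^2=\int_0^\infty\rho\, m^2ds.
\]

\begin{lemma}\label{lem:gauss}
If $|k|$ and $\delta$ are small enough, then $y(t)=\chi_0u(t)-e^{-\eps^2D(k)t/2}1$ satisfies
\[
\sup_{t\ge0}\|y(t)\|_{(2)}^2\le C(\beta+\Theta^2).
\]
\end{lemma}
{\bf Proof.} All norms and inner products are those of $L^2(\Omega)$. From \eqref{eq:ccr} we get the pull-through formula
\[
\an_ze^{itH^q}=e^{it\eta}e^{itH^{q+p}}\an_z-i\eps\int_0^te^{is\eta}e^{isH^{q+p}}e^{i(t-s)H^q}ds.
\]
Since $\an_z1=0$, any $\Psi=e^{ir'H^q}u(r)$ with $r,r'\ge0$ satisfies $\an_z\Psi=-i\eps\int_0^{r+r'}e^{is\eta}\Psi_{s,p}ds$, with unit vectors $\Psi_{s,p}$ that do not depend on $\eta$. For $\Psi=u(t)$ they are $\Psi_{s,p}=e^{isH^p}u(t-s)$. Integrating first in $\eta$ and $\eta'$, we obtain $\|\an\Psi\|\le C\eps$ and, for any $q'$,
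\[
\|\chi_{q'}\an^*\Psi\|^2=\int\|\chi_{q'+p}\Psi\|^2\mu(dz)+\iint\la\chi_{q'+p+p'}\an_{z'}\Psi,\an_z\Psi\ra\mu(dz)\mu(dz')\le C(\beta+\eps^2).
\]
Duhamel's formula now gives $\|\chi_q(e^{isH^p}-e^{isH_0^p})u(r)\|\le Cm(s)$ for all $p,q$. We apply this for the given $p$ and for $p=0$. Since $H_0^p-H_0=\omega(p,k-P)$,
\begin{equation}\label{eq:short}
\big\|\chi_qe^{isH^p}u(t-s)-e^{is\omega(p,k-P)}\chi_qu(t)\big\|\le Cm(s).
\end{equation}

Consider the equation $u'=iH_0u-i\eps\an u-i\eps\an^*u$. By \eqref{eq:short} with $q=0$,
\[
\Big\|i\eps\chi_0\an u(t)-\frac{\eps^2}2D(k-P)\chi_0u(t)\Big\|\le C\eps^2\Big(\Theta+\int_t^\infty\rho\Big).
\]
For the creation term, $\la y,\chi_0\an^*u\ra=\la\an\chi_0u,u\ra$ and $\an\chi_0=\int\chi_p\an_z\mu(dz)$. By \eqref{eq:short} with $q=p$,
\[
|\la\an\chi_0u,u\ra|\le C\eps\int_0^t\int|\tilde R(s,p)|\big(\|\chi_pu(t)\|+m(s)\big)\|\chi_pu(t)\|dpds\le C\eps(\beta+\Theta^2).
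\]
On the range of $\chi_0$ we have $\re D(k-P)\ge c>0$. Differentiating $\|e^{-itH_0}y\|^2$ therefore gives
\[
\frac d{dt}\|y\|^2\le-c\eps^2\|y\|^2+C\eps^2\|y\|\Big(\Theta+\int_t^\infty\rho\Big)+C\eps^2(\beta+\Theta^2),\qquad y(0)=0.
\]
Moreover,
\[
\eps^2\int_0^te^{-c\eps^2(t-r)}\int_r^\infty\rho(s)dsdr\le C\int_0^\infty\rho(s)\min(1,\eps^2s)ds\le C\Theta.
\]
So the finite number $y_*=\sup_t\|y\|$ obeys $y_*^2\le Cy_*\Theta+C(\beta+\Theta^2)$.~$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:homo} under (G), and of Theorem~\ref{thm:rate}(iii).} By \eqref{eq:fiber},
\begin{equation}\label{eq:errG}
\mathrm{err}(\eps^2t,\xi)=\big\|\hat\phi_0(\xi-P/\kappa)\big(u(t)-e^{-\eps^2D(k)t/2}1\big)\big\|_{(2)}.
\end{equation}
For fixed $\delta$, the part $|P|>\delta$ vanishes as $\kappa\to0$, and $\Theta\to0$ as $\eps\to0$. Thus $\limsup\sup_t\mathrm{err}^2\le C\beta$. Since $J\in L^1$, we have $\beta\to0$ as $\delta\to0$. As $D$ is continuous and $\re D(0)>0$, Theorem~\ref{thm:homo} follows.

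Under the hypotheses of (iii), $\beta\le C\delta^d$ and $\Theta^2\le C\eps^2(\beta+\eps^2)$. Hence $\|y\|_{(2)}^2\le C(\delta^d+\eps^4)$ for small $\delta$, and trivially for all other $\delta$. Apply this with $\delta=2^j\kappa$, $j\ge0$, and sum over the dyadic shells in \eqref{eq:errG}, using the rapid decay of $\hat\phi_0$.~$\Box$

\section{The rate of homogenization in mixing potentials}\label{sec:rate}

We assume (M) and return to a general Schwartz function $f$ and $k\in\K$. The next proposition separates $a(t)$ into its mean and a term driven by a single factor of the potential.

\begin{proposition}\label{prop:rep}
There is a number $\lambda=\lambda(\eps,k)$ with
\begin{equation}\label{eq:lambda}
\big|\lambda-\tfrac12\eps^2D(k)-\tfrac12\eps^3D_3(k)\big|\les\eps^4
\end{equation}
such that, if
\[
\zeta(t)=\la e_k,V_t\Phi(t-\ell)\ra,\qquad M(t)=-i\eps\int_0^te^{-\lambda(t-s)}\zeta(s)ds,
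\]
then for all $t\ge0$,
\begin{gather}
\|M(t)\|_{(2)}\le C\nu,\qquad\|a(t)-\E a(t)-M(t)\|_{(2)}\les\eps\nu,\label{eq:rep1}\\
|\E a(t)-\hat f(k)e^{-\lambda t}|\les\eps\nu+\eps^2(1+\eps^2t)e^{-(\re\lambda-\eps^3)t}|\hat f(k)|.\label{eq:rep2}
\end{gather}
\end{proposition}

{\bf Proof.} \emph{Step 1: an equation with memory.} Start from $a'(t)=-i\eps\la e_k,V_{t_1}\Phi(t_1)\ra$ with $t_1=t$, and substitute, for $j=1,\dots,N+2$,
\[
\Phi(t_j)=\Phi(t_j-\ell)-i\eps\int_{(t_j-\ell)_+}^{t_j}V_{t_{j+1}}\Phi(t_{j+1})dt_{j+1}.
\]
With $\Delta_n(t)=\{(t_2,\dots,t_n):(t_j-\ell)_+\le t_{j+1}\le t_j\}$, this gives
\[
a'(t)=\sum_{n=1}^{N+2}(-i\eps)^n\int_{\Delta_n(t)}\Big(\mu_na(t_n-\ell)+\zeta[t_1,\dots,t_n;\Phi(t_n-\ell)]\Big)+\hbox{remainder}.
\]
By Lemma~\ref{lem:crude} and the moment bound for \eqref{eq:word}, the remainder is $\les\eps^{N+3}\|\hat f\|_\infty\le\eps^3\nu$ in $L^2(\Omega)$. By \eqref{eq:dec1}, the centered terms with $n\ge3$ are also $\les\eps^3\nu$. Hence
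\begin{equation}\label{eq:delay}
a'(t)=-\int a(t-r)\Lambda_t(dr)-i\eps\zeta(t)-\eps^2\zeta_2(t)+\varrho(t),\qquad\|\varrho(t)\|_{(2)}\les\eps^3\nu,
\end{equation}
where $\zeta_2(t)=\int_{\Delta_2(t)}\zeta[t,t_2;\Phi(t_2-\ell)]dt_2$. The deterministic complex measure $\Lambda_t$ collects the terms with $\mu_n$. It is supported in $[0,L]$, where $L=(N+2)\ell$. Its total variation is at most $C\eps^2$, since $\mu_2$ is integrable in time. For $t\ge L$ it does not depend on $t$, and we let $\lambda$ be its total mass. Then \eqref{eq:lambda} follows from \eqref{eq:mu2} and \eqref{eq:D3}. In particular, $\re\lambda\ge c\eps^2$.

\emph{Step 2: the noise.} Let $0\le r\le t\le r+\ell$ and $F=\Phi(t-\ell)-\Phi(r-\ell)$. We claim that
\begin{equation}\label{eq:incr}
\|\zeta[t;F]\|_{(2)}\les\eps\nu.
\end{equation}
By \eqref{eq:dec2}, it suffices to show that $\int\tilde R(0,k-k')\E|\hat F(k')|^2dk'\les\eps^2\nu^2$. For $u>0$,
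\[
|\partial_u\hat\Phi(u,k')|=\eps|\la V(u)e_{k'},U(u)f\ra|.
\]
Split $V=V1_{|V|\le\ell}+V1_{|V|>\ell}$. For the first part use Plancherel's identity in $k'$ and the boundedness of $\tilde R(0,\cdot)$. For the second use Lemma~\ref{lem:crude}, the integrability of $\tilde R(0,\cdot)$, and $\|V1_{|V|>\ell}\|_{(2)}=O(\eps^\infty)$. This proves \eqref{eq:incr}.

Now $\zeta(t)=\zeta[t;\Phi(r-\ell)]+\zeta[t;F]$. Applying \eqref{eq:dec2} with $s=r-\ell$ to the first term, we find
\[
|\E\{\zeta(t)\overline{\zeta(r)}\}|\le C\big((1+t-r)^{-2}+\eps^{1/2}\big)\nu^2,\qquad0\le t-r\le\ell.
\]
For $t-r>\ell$ the left side is $O(\eps^\infty)\nu^2$ by \eqref{eq:dec1}. Since $\re\lambda\ge c\eps^2$, we get $\|M(t)\|_{(2)}\le C\nu$, with no loss of a power of $\ell$. Also $\E M=O(\eps^\infty)\nu$. By \eqref{eq:dec1} and \eqref{eq:orth},
\[
M_2(t)=-\eps^2\int_0^te^{-\lambda(t-s)}\zeta_2(s)ds\qquad\hbox{satisfies}\qquad\|M_2(t)\|_{(2)}\les\eps\nu.
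\]

\emph{Step 3: the fundamental solution.} For $s\ge0$, let $Z(t)=Z(t,s)$ vanish for $t<s$, equal $1$ at $t=s$, and solve $Z'=-\int Z(t-r)\Lambda_t(dr)$ for $t>s$. We claim that
\begin{equation}\label{eq:fund}
|Z(t,s)|\le3e^{-\lambda_*(t-s)},\qquad\lambda_*=\re\lambda-\eps^3.
\end{equation}
This is a comparison argument of Halanay's type. For $t\le s+2L$ the inequality is strict, because $|Z|\le e^{C\eps^2L}$. For later times,
\[
|Z'(t)+\lambda Z(t)|=\Big|\int(Z(t)-Z(t-r))\Lambda_t(dr)\Big|\le C\eps^4L\sup_{[t-2L,t]}|Z|.
\]
At a first time of equality in \eqref{eq:fund}, the supremum is at most $2|Z(t)|$. Then $|Z|'\le(-\re\lambda+2C\eps^4L)|Z|<-\lambda_*|Z|$, which is impossible at such a time.

\emph{Step 4: conclusion.} Extend $M$ and $M_2$ by zero to $t<0$, and put $h(t)=\hat f(k)e^{-\lambda t_+}+M(t)+M_2(t)$. By \eqref{eq:delay} and the variation of constants formula,
\[
a(t)-h(t)=\int_0^tZ(t,s)\Big(\varrho(s)+\lambda h(s)-\int h(s-r)\Lambda_s(dr)\Big)ds.
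\]
We have $\|(M+M_2)'\|_{(2)}\les\eps\nu$. So the contribution of $M+M_2$ to the parentheses is $\les\eps^3\nu$, for $s\ge L$ because $\Lambda_s$ has mass $\lambda$, and for $s<L$ because $M+M_2$ starts from zero. Together with $\varrho$, it contributes $\les\eps\nu$ to $a-h$, by \eqref{eq:fund}. The remaining part of the parentheses is deterministic, and is bounded by
\[
C|\hat f(k)|\big(\eps^21_{s\le L}+\eps^4Le^{-s\re\lambda}\big).
\]
It contributes $\les\eps^2(1+\eps^2t)e^{-\lambda_*t}|\hat f(k)|$ to $a-h$, and nothing to $a-\E a$. This proves \eqref{eq:rep1} and \eqref{eq:rep2}.~$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:rate}(i), and of Theorem~\ref{thm:homo} under (M).} Use \eqref{eq:link} and Proposition~\ref{prop:rep} with $N=1$, and note that $|e^{-\lambda t/\eps^2}-e^{-D(k)t/2}|\le C\eps te^{-ct}$. This gives (i) for small $\eps$. For the other $\eps$ it follows from Lemma~\ref{lem:crude} with $w=1$. Theorem~\ref{thm:homo} follows by taking for $\K$ a small ball around the origin.~$\Box$

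\begin{remark}\label{rem:ex}
Let $(t_i,x_i)$ be a Poisson process of unit intensity, and let $h,g\ge0$ be nonzero, smooth and compactly supported. The field $\sum_ih((t-t_i)/\eta)g(x-x_i)$ minus its mean satisfies (M), and $\iint R>0$. At $k=0$,
\[
\mu_3=\int\prod_{j=1}^3h\Big(\frac{t_j-u}\eta\Big)du\ \int gS(t_1-t_2)\big(gS(t_2-t_3)g\big)dx.
\]
So $D_3(0)=-\frac i3(\eta\int h)^3\int g^3\,(1+o(1))$ as $\eta\to0$, and Theorem~\ref{thm:rate}(ii) applies for small $\eta$.

In Theorem~\ref{thm:rate}(iii), the term $\kappa^{d/2}$ is the size of the fluctuation found in \cite{GR}. The term $\eps^2$ is needed too: at a small fixed time $s$, the Duhamel series gives $\E a(s)=\hat f(k)(1+O(\eps^2s^2))$, whereas $|e^{-\eps^2D(k)s/2}-1|\ge c\eps^2s$.
\end{remark}

\section{The Gaussian fluctuations}\label{sec:fluct}

We assume (M) and $\eps^\alpha\le\kappa\le1$. We now take $f(x)=\kappa^{d/2}\phi_0(\kappa x)$ and $N\ge\alpha d/2$. Then $\nu\le C$, $\widehat W^\kappa(0)=|\hat f|^2$, and $\U_\eps(t,\xi)=(a-\E a)(t/\eps^2)$ with $k=\kappa\xi$. All microscopic times in this section are at most $\ell\eps^{-2}$.

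\subsubsection*{Conditioning on the past}

A random variable is called \emph{negligible} if it is $O(\eps^\infty)$ in every $L^q(\Omega)$, $q<\infty$. A random Schwartz function is called \emph{tame} if each moment of each of its seminorms is bounded by some power of $1/\eps$. By Lemma~\ref{lem:wp}, $\Phi(t)$ is tame, and $S(t)$ and $V(t)$ preserve tameness. Splitting $V$ at the level $\ell$, we see that for tame $F$,
\begin{equation}\label{eq:tame}
\|V_tF\|_2\le\ell\|F\|_2+\hbox{negligible}.
\end{equation}
In particular, $\|\Phi'(t)\|_2\les\eps$ in every $L^q(\Omega)$.

Let $|v|_m=\max_{|\beta|\le m}\sup_x(1+|x|)^{-b-d-1}|\partial^\beta v(x)|$.

\begin{lemma}\label{lem:freeze}
Let $\mathcal B$ be an $\F_s$-measurable $n$-linear form that is bounded for some norm $|\cdot|_m$. Suppose that each moment of its norm is bounded by a power of $1/\eps$. If $t_j\in[s+\ell,s+2\ell]$, then
\[
\E_s\mathcal B(V(t_1),\dots,V(t_n))=\E'\mathcal B(V'(t_1),\dots,V'(t_n))+\hbox{negligible},
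\]
where $\E'$ averages over an independent copy $V'$ of $V$.
\end{lemma}
{\bf Proof.} Take a real $\vartheta\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_{j\in\mathbb Z^d}\vartheta(x-j)^2=1$. Expanding $V\vartheta(\cdot-j)$ in a Fourier series gives
\[
V(t,x)=\sum_{j,l\in\mathbb Z^d}c_{jl}(t)\vartheta(x-j)e^{il\cdot x}.
\]
The moments of $c_{jl}$ decay rapidly in $l$, uniformly in $j$, and $|\vartheta(\cdot-j)e_l|_m\le C(1+|j|)^{-b-d-1}(1+|l|)^m$. By (M), for all $q$ and $m'$,
\[
\Big\|(\E_s-\E)\prod_ic_{j_il_i}(t_i)\Big\|_{(q)}\le O(\eps^\infty)\prod_i(1+|j_i|)^b(1+|l_i|)^{-m'}.
\]
Expand $\mathcal B$ by multilinearity, apply H\"older's inequality, and sum.~$\Box$

The lemma applies to products of the expressions $\la e_k,V_tF\ra$, $\la V_tF,BF\ra$, $\la V_rF,BV_tF\ra$, $\la V_rV_tF,BF\ra$ and their conjugates, where $F$ is tame and $\F_s$-measurable and $B$ is a bounded deterministic operator. As a first consequence, for $F$ tame and $\F_{t-\ell}$-measurable,
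\begin{equation}\label{eq:four}
\E|\la e_k,V_tF\ra|^4\le C\E\|F\|_2^4+O(\eps^\infty).
\end{equation}
Indeed, it suffices to show that $\E|\int V(t)g|^4\le C\|g\|_2^4$ for deterministic $g$. The three pairings obey this bound since $R(0,\cdot)\in L^1$. By \eqref{eq:dav}, the fourth cumulant decays rapidly in the diameter of its four points. Its contribution is thus at most $C\sum_Q\|g\|_{L^2(Q)}^4\le C\|g\|_2^4$, the sum being over the unit lattice cubes.

\subsection*{Self-averaging of the energy density}

\begin{lemma}\label{lem:kin}
For real $h$ with $|h|\le1$ and $0\le t\le\ell\eps^{-2}$,
\[
\Big\|\int h(k')\big(|\hat\Phi(t,k')|^2-\widehat W^\kappa(\eps^2t,k')\big)dk'\Big\|_{(2)}\les\eps^{1/4}.
\]
\end{lemma}
{\bf Proof.} Let $h_s=e^{\eps^2(t-s)\LL}h$, so that $|h_s|\le1$. Let $B_s$ and $\tilde B_s$ be the Fourier multipliers with symbols $h_s$ and $\LL h_s$, and put $I(s)=\la\Phi(s),B_s\Phi(s)\ra$. Since $\LL$ is symmetric, the quantity to be estimated is $(2\pi)^d(I(t)-I(0))$. By \eqref{eq:Phi},
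\[
I'(s)=i\eps\la\Phi(s),[V_s,B_s]\Phi(s)\ra-\eps^2\la\Phi(s),\tilde B_s\Phi(s)\ra.
\]
Commutators are understood as quadratic forms, so that $V$ acts only on Schwartz functions. The times $s\le\ell$ contribute $\les\eps$. For $s\ge\ell$, we use \eqref{eq:Phi} on $[s-\ell,s]$ in the first term. In the terms of order $\eps^2$ we then replace $\Phi$ by $F=\Phi(s-2\ell)$. By \eqref{eq:tame}, $I'=i\eps\eta_1-\eps^2\eta_2$ up to an error $\les\eps^3$ in $L^2(\Omega)$, where
\[
\eta_1(s)=\la\Phi(s-\ell),[V_s,B_s]\Phi(s-\ell)\ra,\qquad\eta_2(s)=\int_{s-\ell}^s\la F,[V_r,[V_s,B_s]]F\ra dr+\la F,\tilde B_sF\ra.
\]
Both are $\F_s$-measurable and $\les1$ in $L^2(\Omega)$.

The operator $\int_{-\infty}^s\E\{V_sB_sV_r\}dr$ is the Fourier multiplier with symbol $\frac12\int D(p,k')h_s(k'-p)dp$. Expanding the double commutator gives $\int_{-\infty}^s\E[V_r,[V_s,B_s]]dr=-\tilde B_s$, and the part $r<s-\ell$ has norm $O(\eps^\infty)$. By Lemma~\ref{lem:freeze}, $\E_{s-2\ell}\eta_1$ and $\E_{s-2\ell}\eta_2$ are negligible. Thus \eqref{eq:orth} yields
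\begin{equation}\label{eq:I}
\|I(t)-I(0)\|_{(2)}^2\les\eps^2+\eps^2\int_0^t\E|\eta_1(s)|^2ds.
\end{equation}

Let $g(s)=S(s)\Phi(s-\ell)$, so that $|\eta_1|\le2|\int V(s)\bar g\,B_sg|$. Put $q=2d/(d-1)$, with $q=\infty$ if $d=1$, and $1/q_1=1/2+1/q$. Lemma~\ref{lem:freeze} and the inequalities of Young and H\"older give
\[
\E|\eta_1|^2\le4\|R(0,\cdot)\|_d\,\E\|\bar g\,B_sg\|_{q_1}^2+O(\eps^\infty)\le C\E\|g(s)\|_q^2+O(\eps^\infty).
\]
We now use the Strichartz estimate $\|S(\cdot)v\|_{L^4(\R;L^q)}\le C\|v\|_2$, valid for all $d\ge1$ (see \cite{KT}). On an interval $\mathcal I=[s_0,s_0+1/\eps]$, write $\Phi(s-\ell)=\Phi(s_0-\ell)+\int_{s_0}^s\Phi'(u-\ell)du$. By Minkowski's inequality,
\[
\|g\|_{L^4(\mathcal I;L^q)}\le C\|f\|_2+C\int_{\mathcal I}\|\Phi'(u-\ell)\|_2du,
\]
which is $\les1$ in $L^2(\Omega)$. Hence $\E\int_{\mathcal I}\|g\|_q^2ds\les\eps^{-1/2}$. The interval $[0,t]$ is covered by $\les1/\eps$ such intervals, so the right side of \eqref{eq:I} is $\les\eps^{1/2}$.~$\Box$

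\subsection*{Convergence of the characteristic function}

We prove Theorem~\ref{thm:clt} with $c=\gamma$, so that $t,|z|\le\ell$. The bound \eqref{eq:mean} follows from \eqref{eq:lambda} and \eqref{eq:rep2}. For \eqref{eq:clt}, let $T=t/\eps^2$ and
\[
\theta(s)=-i\bar ze^{-\lambda(T-s)},\qquad X(s)=\eps\int_0^s\re(\theta\zeta)(u)du,\qquad\varphi(s)=\E e^{iX(s)}.
\]
Then $X(T)=\re(\bar zM(T))$, so by \eqref{eq:rep1} it suffices to estimate $\varphi(T)$. By \eqref{eq:four}, $\|X'\|_{(4)}\les\eps$. The times $s\le2\ell$ therefore contribute $\les\eps$, and we take $s\ge2\ell$.

\emph{Step 1: a differential equation.} In $\varphi'(s)=i\eps\E\{e^{iX(s)}\re(\theta\zeta)(s)\}$, expand the exponential to first order around $X(s-\ell)$. The term of order zero is $O(\eps^\infty)$ by \eqref{eq:dec1}. Up to an error $\les\eps^3$,
\[
\varphi'(s)=-\eps^2\int_{s-\ell}^s\E\big\{e^{iX(s-\ell)}\re(\theta\zeta)(s)\re(\theta\zeta)(r)\big\}dr.
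\]
Let $F=\Phi(s-2\ell)$. By \eqref{eq:tame} and \eqref{eq:four}, we may replace, with the same error, $X(s-\ell)$ by $X(s-2\ell)$, $\theta(r)$ by $\theta(s)$, and $\zeta(r),\zeta(s)$ by $\zeta[r;F],\zeta[s;F]$. For $r=s-u$, Lemma~\ref{lem:freeze} gives, up to negligible terms,
\begin{align*}
\E_{s-2\ell}\{\zeta[s;F]\overline{\zeta[r;F]}\}&=\int\tilde R(u,p)e^{iu\omega(p,k)}|\hat F(k-p)|^2\frac{dp}{(2\pi)^d},\\
\E_{s-2\ell}\{\zeta[s;F]\zeta[r;F]\}&=\int\tilde R(u,p)e^{-iu\omega(-p,k)}e^{-is|p|^2}\hat F(k-p)\hat F(k+p)\frac{dp}{(2\pi)^d}.
\end{align*}
In the second line we used $\omega(p,k)+\omega(-p,k)=-|p|^2$. We integrate in $u$, and change $p$ to $-p$ in the second line. Up to an error $\les\eps^3$,
\begin{equation}\label{eq:ode}
\varphi'(s)=-\frac{\eps^2}4\E\big\{e^{iX(s-2\ell)}\big(|\theta|^2Q_1+\re(\theta^2Q_2)\big)\big\},
\end{equation}
where
\[
Q_1=\int\sigma(k,k')|\hat F(k')|^2dk',\qquad Q_2=\int\overline{D(p,k)}e^{-is|p|^2}\hat F(k-p)\hat F(k+p)dp.
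\]

\emph{Step 2: the coefficients.} By Lemma~\ref{lem:kin},
\[
\|Q_1-q_1\|_{(2)}\les\eps^{1/4},\qquad q_1(s)=\int\sigma(k,k')\widehat W^\kappa(\eps^2s,k')dk'.
\]
Let $\delta=\eps^{2/5}$, and split $Q_2=Q_2^<+Q_2^>$ at $|p|=\delta$. Proposition~\ref{prop:rep}, applied on a compact neighborhood of $\K$, shows that for $|k'-k|\le\delta$,
\[
\|\hat F(k')-\hat f(k')e^{-\eps^2D(k)s/2}\|_{(2)}\le C+C\delta|\hat f(k')|.
\]
The square of the right side has integral at most $C(\delta^d+\delta^2)\le C\delta$ over this ball. Since $D(0,k)=D(0,0)=\sigma(k,k)$ is real, we get
\[
\E|Q_2^<-q_2|\le C\eps^{1/5},\qquad q_2(s)=D(0,0)e^{-\eps^2D(k)s}\int_{|p|\le\delta}e^{-is|p|^2}\hat f(k-p)\hat f(k+p)dp.
\]
Put $v=\frac14(|\theta|^2q_1+\re(\theta^2q_2))$. Then, up to an error $\les\eps^{2+1/5}$, \eqref{eq:ode} becomes
\begin{equation}\label{eq:ode2}
\varphi'=-\eps^2v\varphi-\frac{\eps^2}4\E\big\{e^{iX(s-2\ell)}\re(\theta^2Q_2^>)\big\}.
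\end{equation}
As $\widehat W^\kappa(u,k')\ge e^{-u\re D(k')}|\hat f(k')|^2$, the Cauchy--Schwarz inequality gives $|q_2|\le q_1+C\delta$. Hence $v\ge-C\ell^2\delta$. The integrating factor $\mathcal J(s)=\exp(-\eps^2\int_s^Tv)$ is therefore bounded, and $|\mathcal J'|\les\eps^2$.

\emph{Step 3: the oscillatory term.} Multiply \eqref{eq:ode2} by $\mathcal J$ and integrate over $[2\ell,T]$. In the term with $Q_2^>$ and in the one with its conjugate, integrate by parts in $s$ against $e^{\mp is|p|^2}$. This produces a factor $|p|^{-2}\le\delta^{-2}$. The derivatives of $\mathcal J$, $\theta$ and $e^{iX(s-2\ell)}$ are $\les\eps$ in $L^2(\Omega)$, and that of $F$ is $\les\eps$ in $L^2(\Omega\times\R^d)$. Also $D(p,k)$ is bounded and $\|F\|_2=\|f\|_2$. So these terms are $\les\eps^2\delta^{-2}(1+\eps T)\les\eps^{1/5}$, and
\[
|\varphi(T)-\mathcal J(0)|\les\eps^{1/5}.
\]
It remains to compute $\mathcal J(0)$. Replacing $\lambda$ by $\eps^2D(k)/2$ in $\theta$ changes $\eps^2\int_0^Tv$ by $\les\eps$. After that, $\theta^2q_2$ depends on $s$ only through $e^{-is|p|^2}$, so removing the restriction $|p|\le\delta$ costs $\les\eps^2\delta^{-2}$. What results is
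\[
\frac{|z|^2}4\widehat W_s^\kappa(t,k)+\frac14\re(\bar z^2\mathcal W(t,\xi)).
\]
By the choice of $\gamma$, the total error is at most $C\eps^{1/6}$. This proves Theorem~\ref{thm:clt}.~$\Box$

\subsection*{The size of the fluctuations}

\begin{lemma}\label{lem:W}
Let $\re D(0)>0$ and $\phi_0\ne0$. For fixed $\xi$ and all $t\ge0$,
\[
|\widehat W_s^\kappa(t,\kappa\xi)-\widehat W_s^0(t)|\le C\kappa(1+t)^3,\qquad c\,\frac{\min(1,t^2)}{(1+t)^d}\le\widehat W_s^0(t)\le C.
\]
\end{lemma}
{\bf Proof.} Write $\Sigma=\re D$ and $\sigma_k=\sigma(k,\cdot)$. Separating the first and the last collision gives $\widehat W_s^\kappa(t,k)=\int\pi_t(k,\kappa\xi')|\hat\phi_0(\xi')|^2d\xi'$, where
\[
\pi_t(k,k')=\sigma(k,k')\int_0^te^{-u\Sigma(k)-(t-u)\Sigma(k')}du+\iint\limits_{u,u'\ge0,\ u+u'\le t}e^{-u\Sigma(k)-u'\Sigma(k')}\la\sigma_k,e^{(t-u-u')\LL}\sigma_{k'}\ra dudu'.
\]
The operators $e^{u\LL}$ are self-adjoint contractions of $L^2$, and $k\mapsto\sigma_k\in L^2$ is bounded and locally Lipschitz. So $\pi_t\le C(1+t)^2$, and $\pi_t$ has Lipschitz constant $C(1+t)^3$ on bounded sets. This gives the first claim, with $\widehat W_s^0(t)=\|\hat\phi_0\|_2^2\pi_t(0,0)$. The upper bound follows from \eqref{eq:Ws}, since $\sigma$ is bounded and the mass is conserved.

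The function $e^{u\LL}\sigma_0$ is nonnegative, has mass $\Sigma(0)>0$, and has first moment at most $C(1+u)$. Half of its mass thus lies in a ball of radius $C(1+u)$. By the Cauchy--Schwarz inequality,
\[
\la\sigma_0,e^{2u\LL}\sigma_0\ra=\|e^{u\LL}\sigma_0\|_2^2\ge c(1+u)^{-d}.
\]
Restricting the double integral in $\pi_t(0,0)$ to $u+u'\le\min(1,t)$ gives the lower bound.~$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:life}.} Apply \eqref{eq:clt} with $z=z_0\widehat W_s^0(t)^{-1/2}$ and $z_0$ fixed. By Lemma~\ref{lem:W}, $|z|\le Ct^{d/2}$, so this is allowed if $c$ is small. Moreover,
\[
|z|^2|\widehat W_s^\kappa(t,\kappa\xi)-\widehat W^0_s(t)|\le C\kappa t^{d+3}\to0,\qquad|z|^2|\mathcal W(t,\xi)|\le Ct^{d+1}e^{-t\re D(\kappa\xi)}\to0.
\]
Thus $\widehat W_s^0(t)^{-1/2}\U_\eps$ converges in law to a standard circular Gaussian. By \eqref{eq:mean} and $\kappa t\to0$,
\[
\E\psi_\eps=(1+o(1))\bar\psi+O(\eps^{1/2}\kappa^{d/2}).
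\]
The last term is $o((\kappa^d\widehat W_s^0(t))^{1/2})$ and can be absorbed into $Z_\eps$. Finally, by Lemma~\ref{lem:W}, the ratio $\kappa^d\widehat W_s^0(t)/|\bar\psi|^2$ lies between $ct^{-d}e^{(t-t_*)\re D(0)}$ and $Ce^{(t-t_*)\re D(0)}$. The two limits follow.~$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:rate}(ii).} The square of $\mathrm{err}$ is the sum of the squared bias and the variance. Suppose first that $\kappa^{d/2}\le\eps$, and use \eqref{eq:link} with $N=1$, so that $\nu\le C\eps$. By \eqref{eq:lambda} and \eqref{eq:rep2}, the modulus of the bias is
\[
\frac{\eps t}2|D_3(0)\bar\psi(t,\xi)|+o(\eps)\ge c(\eps+\kappa^{d/2}).
\]
If $\kappa^{d/2}\ge\eps$, apply \eqref{eq:clt} with $\alpha=2/d$, choosing $|z|=1$ so that $\re(\bar z^2\mathcal W)\ge0$. As $\U_\eps$ is centered,
\[
1-\tfrac12\E|\U_\eps|^2\le|\E e^{i\re(\bar z\,\U_\eps)}|\le e^{-\widehat W_s^0(t)/4}+o(1).
\]
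By Lemma~\ref{lem:W}, the variance of $\psi_\eps$ is then at least $c\kappa^d\ge c(\kappa^d+\eps^2)/2$.~$\Box$

\appendix
\section{The propagator on the Schwartz class}

Let $\|g\|_{\Sigma^m}=\sum_{|\beta|+|\beta'|\le m}\|x^\beta\partial^{\beta'}g\|_2$.

\begin{lemma}\label{lem:wp}
Let $V$ be stationary and smooth in $x$, with all moments of all its $x$-derivatives finite. Almost surely, the equation in \eqref{eq:main} has a unique Schwartz solution for each Schwartz datum. The propagator $U(t)$ is unitary, $\F_t$-measurable and satisfies \eqref{eq:cov}. For all $m$ and $q$, uniformly in $\eps\le1$,
\[
\big\|\,\|\Phi(t)\|_{\Sigma^m}\big\|_{(q)}\le C(1+t)^C\|f\|_{\Sigma^m}.
\]
\end{lemma}
{\bf Proof.} By the Sobolev embedding on unit cubes, $Z_m(t)=\max_{|\beta|\le m}\sup_x(1+|x|)^{-1/2}|\partial^\beta V(t,x)|$ has all moments, independent of $t$. Replace $V$ by $V\vartheta(x/r)$, where $\vartheta$ is a smooth cutoff and $r\ge1$. For this potential the Dyson series converges in every $\Sigma^m$. Let $\phi$ be the solution and $\mathsf J=x+it\nabla=S(t)xS(-t)$, so that
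\[
n_m:=\|\Phi\|_{\Sigma^m}=\sum_{|\beta|+|\beta'|\le m}\|\mathsf J^\beta\partial^{\beta'}\phi\|_2.
\]
The commutator of $\mathsf J^\beta\partial^{\beta'}$ with the potential is a sum of terms, each a product of $t^j$ with $j\le m$, a derivative of the potential, and a monomial in $\mathsf J,\partial$ of degree less than $m$. Using $\|(1+|x|)^{1/2}g\|_2^2\le\|g\|_2\|(1+|x|)g\|_2$ and $x=\mathsf J-it\nabla$, we obtain
\[
n_0'=0,\qquad n_m'\le C(1+t)^{m+1}Z_m(t)\sqrt{n_{m-1}n_m},
\]
uniformly in $r$. The moment bound follows by induction on $m$. These estimates and Duhamel's formula show that the truncated solutions are Cauchy in $L^2$ as $r\to\infty$, hence in every $\Sigma^m$. The limit solves the equation and is $\F_t$-measurable. Conservation of mass gives uniqueness, and with it \eqref{eq:cov}. Solving backward in time shows that $U(t)$ is onto.~$\Box$

\end{document}
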